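\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\rE}{{\rm E}}
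\newcommand{\el}{{\rm e}}

\title{Joint eigenfunctions of the hyperbolic relativistic Calogero-Moser system: global meromorphy and sharp asymptotics for any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halln\"as and Ruijsenaars proved that their joint eigenfunctions $J_N(a_+,a_-,b;x,y)$ are globally meromorphic in $x$ and $y$ when $N=2,3$, the periods $a_\pm$ are positive and $b$ lies in a strip. We prove this for every $N$, jointly in all variables, for all complex $b$ and all periods with $a_+/a_-\notin(-\infty,0]$, and we determine the polar divisor exactly. For non-real $a_+/a_-$ we expand $J_N$ as a sum of $N!$ products of two Harish-Chandra series, which yields its reduction to Macdonald polynomials. For positive periods and $0<\re b<a_++a_-$ we then show that the similarity transform $\rE_N(b;x,y)$ is bounded on $\R^N\times\R^N$, and that its factorized asymptotics holds uniformly in $x$, with a remainder estimate of optimal order.
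\end{abstract}

\tableofcontents

\section{Introduction}

The hyperbolic relativistic Calogero-Moser system is governed by two commuting families of analytic difference operators (A$\Delta$Os). In \cite{HR14}, Halln\"as and Ruijsenaars constructed joint eigenfunctions $J_N$ by a recursion in the particle number $N$. In \cite{HR18} they proved for $N=2,3$ that $J_N$ satisfies a duality relation, has factorized asymptotics and is globally meromorphic. (Most of the case $N=2$ goes back to \cite{R99,R11}.)

Two of these three results are now known for all $N$. The asymptotics was obtained in \cite{HR21}. The duality is due to Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK2}, who also allowed complex periods, and who went on to prove unitarity of the eigenfunction transform \cite{BDKK3} and a reflection symmetry in the coupling \cite{BDKK4}. To our knowledge, global meromorphy has remained open for $N\geq4$, except at discrete couplings where $J_N$ is elementary \cite{HR14,H26}. Here we prove it for all $N$ on the largest possible parameter domain. We then use complex periods to bring the asymptotic estimates into optimal form.

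To state the results, we first fix notation. Let $\N=\{0,1,\ldots\}$ and
\be
\alpha\equiv\frac{2\pi}{a_+a_-},\quad a\equiv\frac{a_++a_-}{2},\quad p_{mn}\equiv ma_++na_-,\quad S_a\equiv\{b\mid 0<\re b<2\,\re a\}.
\ee
The hyperbolic gamma function $G(z)=E(z)/E(-z)$ and the entire function $E(z)$ are reviewed in Appendix~\ref{AppA}. We put
\be\label{c}
c(b;z)\equiv\frac{G(z+ia-ib)}{G(z+ia)},\quad K(b;z)\equiv\frac{G(z-ib/2)}{G(z+ib/2)},\quad \cG\equiv\frac{G(ib-ia)}{\sqrt{a_+a_-}},
\ee
\be
C_N(b;x)\equiv\prod_{1\le j<k\le N}c(b;x_j-x_k),\qquad W_N(b;x)\equiv\frac{1}{C_N(b;x)C_N(b;-x)}.
\ee
We write $\Sigma x\equiv\sum_jx_j$, $\|x\|\equiv\max_j|x_j|$ and $(\sigma x)_j\equiv x_{\sigma(j)}$, and we often omit parameters. Starting from $\Psi_1\equiv\exp(i\alpha xy)$, define
\begin{multline}\label{rec}
\Psi_N(b;x,y)\equiv\frac{\cG^{N-1}}{(N-1)!}\int_{\R^{N-1}}dz\,e^{i\alpha y_N(\Sigma x-\Sigma z)}W_{N-1}(b;z)\\
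\times\prod_{j=1}^N\prod_{k=1}^{N-1}K(b;x_j-z_k)\cdot\Psi_{N-1}(b;z,(y_1,\ldots,y_{N-1})).
\end{multline}
The function of \cite{HR14} is $J_N=\cG^{-N(N-1)/2}\Psi_N$. Since $\Psi_N$ is invariant under a common scaling of $a_\pm,b,x,y$, we set once and for all
\be\label{om}
a_+=\om,\qquad a_-=1/\om,\qquad \re\om>0,
\ee
so that $\alpha=2\pi$. Up to a complex scale factor, these are exactly the periods with $a_+/a_-\notin(-\infty,0]$.

Our first main result, Theorem~\ref{Thm:main}, says that
\be\label{cQ}
\cQ_N(b;x,y)\equiv\Psi_N(b;x,y)\prod_{j\ne k}E(x_j-x_k+ib-ia)E(y_j-y_k+ia-ib)
\ee
is holomorphic on all of $\{\re\om>0\}\times\C\times\C^N\times\C^N$. It also says that all the poles of $J_N$ allowed by \eqref{cQ} are present, and that the $\om$-domain cannot be enlarged.

Section~\ref{Sec2} treats the variables $x$ and $y$. As in \cite{HR18}, we use the eigenvalue equations to enlarge a tube of holomorphy. For general $N$ this needs an initial tube that is wide compared to the step size, which we have when one period is much larger than the other. We reach all other periods by treating $\om$ as a complex variable and applying the following classical principle. It takes over the role played by Bochner's tube theorem in \cite{HR18}.

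\begin{theorem}[Hartogs \cite{H06}]\label{Thm:H}
Let $U\subset\C^m$ be open and connected, and let $F(w,z)$ be holomorphic near $U\times\{z_0\}\subset\C^m\times\C^n$. Suppose that the Taylor series of $F(w,\cdot)$ at $z_0$ converges on $\C^n$ for all $w$ in a non-empty open subset of $U$. Then it converges locally uniformly on $U\times\C^n$.
\end{theorem}

For convenience we recall the argument. Let $F_\nu(w)$, $\nu\ne0$, be the Taylor coefficients. The subharmonic functions $|\nu|^{-1}\log|F_\nu|$ are locally uniformly bounded above, and they tend to $-\infty$ pointwise on an open set. So no subsequence converges in $L^1_{\rm loc}(U)$. By \cite[Theorem~4.1.9]{Ho83}, they tend to $-\infty$ locally uniformly on $U$.

Section~\ref{Sec3} deals with the coupling $b$. Its basis is Theorem~\ref{Thm:exp}: for non-real $\om$ we have
\be\label{exp}
\Psi_N(b;x,y)=\sum_{\sigma\in S_N}C_N(2a-b;\sigma y)\,\Phi_N(b;x,\sigma y),
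\ee
where $\Phi_N$ is a plane wave times two of the series studied by Noumi and Shiraishi \cite{NS12}. Bullimore, Kim and Koroteev \cite{BKK15} arrived at an expansion of this type by identifying the integrals with infinite sums of residues. The case $N=2$ is treated in \cite{DKKSS}; see also \cite{BRS07} for $BC_1$ and \cite{S14} for Cherednik's basic hypergeometric function. The precise connection between such series and the recursion \eqref{rec} is posed as a problem in \cite{H26}. We prove \eqref{exp} by a uniqueness argument, without summing residues. We also deduce the reduction of $\Psi_N$ to Macdonald polynomials, and we show that \eqref{exp} persists for almost all positive $\om$.

In Section~\ref{Sec4} the periods are positive, $a_s\equiv\min(a_+,a_-)$ and $b\in S_a$. There we study
\be\label{rE}
\rE_N(b;x,y)\equiv\frac{\phi(b)^{N(N-1)/2}\,\Psi_N(b;x,y)}{C_N(b;x)C_N(2a-b;y)},\qquad \phi(b)\equiv e^{i\alpha b(b-2a)/4}.
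\ee
The scattering function $u(z)\equiv-c(b;z)/c(b;-z)$ is invariant under $b\mapsto2a-b$. Set
\be\label{U}
U_\sigma(x)\equiv\frac{C_N(\sigma x)}{C_N(x)}=\prod_{\substack{j<k\\ \sigma(j)>\sigma(k)}}\big(-u(x_{\sigma(j)}-x_{\sigma(k)})\big),
\ee
\be
\rE_N^{\rm as}(b;x,y)\equiv\sum_{\sigma\in S_N}U_\sigma(x)e^{i\alpha\sigma x\cdot y},\qquad d_N(y)\equiv\min_{j<N}(y_j-y_{j+1}).
\ee
In \cite{HR18,HR21}, $|\rE_N-\rE_N^{\rm as}|$ is bounded by $\exp(-\alpha rd_N(y))$, $r<a_s$, times a factor that grows polynomially in $x$. (The restriction $\re b\le\max(a_+,a_-)$ in \cite{HR21} can be lifted by using \cite{BDKK4}.) Boundedness of $\rE_2$ is conjectured in \cite[Subsection~2.3]{HR18}. Theorems~\ref{Thm:bound} and~\ref{Thm:as} give, for all $N$ and all real $x,y$,
\be\label{sharp}
|\rE_N(b;x,y)|\le C,\qquad |(\rE_N-\rE_N^{\rm as})(b;x,y)|\le C\lambda(d_N(y))\quad(d_N(y)\ge0),
\ee
where
\be\label{lam}
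\lambda(d)\equiv\begin{cases}\exp(-\alpha a_sd),&a_+\ne a_-,\\ (1+d)^2\exp(-\alpha a_sd),&a_+=a_-.\end{cases}
\ee
Apart from the free cases $b=a_\pm$, the order of $\lambda$ cannot be improved.

\section{Continuation in $x$ and $y$}\label{Sec2}

\subsection{A first holomorphy domain and invariance properties}

In this section $(\om,b)$ varies over the connected open set
\be
\Omega\equiv\{(\om,b)\mid \re\om>0,\ b\in S_a\}.
\ee
Put $\gamma\equiv\alpha\,\re b/2$ and $D(x)\equiv\sum_{j<k}|x_j-x_k|$. Estimates like the next one occur in \cite{HR14,HR21,BDKK2}. We give a proof because we need local uniformity in $\om$.

\begin{lemma}\label{Lem:first}
The function $\Psi_N$ is holomorphic in $(\om,b,x,y)$ on the domain
\be\label{dom}
(\om,b)\in\Omega,\qquad\|\im x\|<\re(a-b/2),\qquad\|\im y\|<\re b/N^2.
\ee
There it satisfies
\be\label{apriori}
|\Psi_N|\le C(1+\|x\|)^{N(N-1)/2}\,|e^{i\alpha y_N\Sigma x}|\exp\big(\alpha N^2\|\im y\|\,\|\re x\|-\gamma D(\re x)\big),
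\ee
with $C$ a locally bounded function of $(\om,b,\im x,\im y)$.
\end{lemma}

\begin{proof}
Unfold \eqref{rec} into an integral over $z^{(n)}\in\R^n$, $1\le n<N$. Put $z^{(N)}\equiv\re x$ and $M\equiv\max_{n<N}\|z^{(n)}\|$. Apart from $e^{i\alpha y_N\Sigma x}$, the plane waves in the integrand are $\exp(i\alpha(y_n-y_{n+1})\Sigma z^{(n)})$. Their product is bounded by $\exp(\alpha N^2\|\im y\|M)$.

By \eqref{Gas}, we have $|K(z)|\le Ce^{-\gamma|\re z|}$ and $|1/c(z)|\le Ce^{\gamma|\re z|}$ for the arguments that occur. So the rest of the integrand is bounded by
\[
C\exp\Big(-\gamma D(\re x)-\gamma\sum_{n<N}\Delta_n\Big),
\]
where
\[
\Delta_n\equiv\sum_{j,k}|z^{(n+1)}_j-z^{(n)}_k|-D(z^{(n+1)})-D(z^{(n)}).
\]
Let $m(\tau)\equiv\#\{j\mid z_j^{(n+1)}>\tau\}-\#\{k\mid z_k^{(n)}>\tau\}$. Counting the pairs separated by $\tau$, we find $\Delta_n=\int_\R m(\tau)(m(\tau)-1)d\tau$. The integrand is non-negative. It is at least $2$ when $\max z^{(n+1)}<\tau<\max z^{(n)}$ or $\min z^{(n)}<\tau<\min z^{(n+1)}$. Hence
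\[
\sum_n\Delta_n\ge2\sum_n\max(\|z^{(n)}\|-\|z^{(n+1)}\|,0)\ge2\max(M-\|\re x\|,0).
\]
As $\alpha N^2\|\im y\|<2\gamma$, the integral converges locally uniformly, and \eqref{apriori} follows.
\end{proof}

We now list the known properties of $\Psi_N$ that we use. They are stated in \cite{BDKK2} for parameters that include $\Omega$; the function $\Psi_\lambda(x;g|\om_1,\om_2)$ of that paper is our $\Psi_N(g;x,\lambda)$ when $(\om_1,\om_2)=(\om,1/\om)$.

By \eqref{rec}, $\Psi_N$ is symmetric in $x$ and under $a_+\leftrightarrow a_-$. With ${\bf1}\equiv(1,\ldots,1)$, it also satisfies
\be\label{hom}
\Psi_N(x+\eta{\bf1},y)=e^{i\alpha\eta\Sigma y}\Psi_N(x,y),\qquad\Psi_N(x,y+\eta{\bf1})=e^{i\alpha\eta\Sigma x}\Psi_N(x,y).
\ee
The duality relation \cite[Theorem~5]{BDKK2} reads
\be\label{dual}
\Psi_N(b;x,y)=\Psi_N(2a-b;y,x).
\ee
It implies symmetry in $y$, and it holds for $\cQ_N$ and $\rE_N$ as well. Next, for real $x,y$ and $|\im\zeta|<\re b/2$, we have the Baxter equation \cite[Theorem~4]{BDKK2}
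\begin{multline}\label{Bax}
\frac{\cG^N}{N!}\int_{\R^N}dz\,e^{i\alpha\zeta(\Sigma x-\Sigma z)}W_N(z)\prod_{j,k=1}^NK(b;x_j-z_k)\cdot\Psi_N(z,y)\\
=\prod_{j=1}^NK(2a-b;y_j-\zeta)\cdot\Psi_N(x,y).
\end{multline}
The integral converges absolutely, by \eqref{apriori} and $D(z)\le(N-1)\sum_k|z_k|$.

Finally, for $\de=+,-$ let $T_{j,\de}$ be the shift $x_j\mapsto x_j+ia_\de$, and let
\be
A_{r,\de}\equiv\sum_{|I|=r}\ \prod_{j\in I,\,k\notin I}\frac{\sinh(\pi(x_j-x_k+ib)/a_{-\de})}{\sinh(\pi(x_j-x_k)/a_{-\de})}\prod_{j\in I}T_{j,\de}.
\ee
With $\el_r$ the elementary symmetric polynomials, the eigenvalue equations are
\be\label{ADE}
A_{r,\de}F=\el_r\big(e^{-\alpha a_\de y_1},\ldots,e^{-\alpha a_\de y_N}\big)F,\qquad r=1,\ldots,N.
\ee
For $\de=+$ and $\re b<\re a_-$, they hold for $F=\Psi_N(\cdot,y)$ whenever all arguments lie in \eqref{dom}. This is \cite[Section~6]{HR14} and \cite[Theorem~1]{BDKK2}, combined with the evident relation $\Psi_N(-x,-y)=\Psi_N(x,y)$.

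\subsection{Global meromorphy}

Let $N\ge2$, and write
\be
h\equiv\re a_+,\qquad\beta\equiv\re(2a-b).
\ee
By Lemma~\ref{Lem:first} and \eqref{hom}, $\Psi_N$ is holomorphic in the tube $\max_{j,k}|\im(x_j-x_k)|<\beta$. We begin with the case where this tube is wide.

\begin{proposition}\label{Prop:wide}
Let $(\om,b)\in\Omega$ satisfy $\beta>2Nh$, and let $\|\im y\|<\re b/N^2$. Then $\cQ_N$ extends to an entire function of $x$.
\end{proposition}

\begin{proof}
The hypothesis gives $\re b<\re a_-$, so \eqref{ADE} is available for $\de=+$. Call a meromorphic function \emph{admissible} if, locally, it becomes holomorphic on multiplication by finitely many factors $x_j-x_k-w$, $w\in\C$. The coefficients of $A_{r,+}$ and their reciprocals are admissible.

We first show that $\Psi_N$ has an admissible continuation to $\C^N$. Put
\[
V(v)\equiv\sum_{j<k}(v_j-v_k)^2=N\sum_jv_j^2-(\Sigma v)^2,\qquad\cT_R\equiv\{x\mid V(\im x)<R\}.
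\]
Let $R\ge\beta^2$ be maximal such that there is an admissible continuation to $\cT_R$, and suppose $R<\infty$. Each equation \eqref{ADE} with $\de=+$ holds on the set of $x$ for which all its arguments lie in $\cT_R$, because this set is a convex tube containing $\R^N$.

Take $v\in\R^N$ with $V(v)=R$ and $\Sigma v=0$. We claim that $\Psi_N$ extends admissibly from $\cT_R$ to the tube over $B_v+\R{\bf1}$, where $B_v$ is a small ball centered at $v$. This is clear if all $|v_j-v_k|<\beta$. Otherwise two consecutive values among the $v_j$ differ by more than $2h$. So there is a proper non-empty set $J$ of indices with
\[
v_j-v_k>2h,\qquad j\in J,\ k\notin J.
\]
Let $e_I$ denote the indicator vector of $I$. Then $V(v-he_J)<R$. If $|I|=|J|$ and $I\ne J$, the passage from $v$ to $v-he_J+he_I$ preserves $\Sigma v$ and lowers $\sum_jv_j^2$ by at least $2h^2$. Hence $V(v-he_J+he_I)<R$ too. Now write \eqref{ADE} with $r=|J|$ at the point $x-ia_+e_J$, and solve for the term $I=J$. For $\im x$ near $v$, this expresses $\Psi_N(x)$ through values of $\Psi_N$ in $\cT_R$, with admissible coefficients. This proves the claim.

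If two of these tubes overlap, their intersection is convex, and its base contains a point of the segment joining the two centers. So it meets $\cT_R$, and the two extensions agree. By compactness we obtain a continuation to some $\cT_{R'}$ with $R'>R$. This contradiction shows that $R=\infty$.

It remains to bound the pole order $\mu(w)\ge0$ of $\Psi_N$ along the hyperplane $x_1-x_2=w$. We know that $\mu(w)=0$ for $|\im w|<\beta$. Let $\im w\ge\beta$. Multiply \eqref{ADE} with $r=1$ by $\sinh(\pi(x_1-x_2)/a_-)$, and consider it at a generic point of $x_1-x_2=w-ia_+$. All coefficients are holomorphic there. The coefficient of $T_{1,+}\Psi_N$ has a simple zero if $w\in i(2a-b)+ia_-\N$, and is nonzero otherwise. With $\iota$ the indicator function of this set, we get
\[
\mu(w)\le\max\big(\mu(w-ia_+),\mu(w-2ia_+)\big)+\iota(w).
\]
On the other hand, $E(\,\cdot+ib-ia)$ vanishes at $w$ to the order
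\[
\nu(w)=\#\{(m,n)\in\N^2\mid w=i(2a-b+p_{mn})\},
\]
and $\nu(w)=\nu(w-ia_+)+\iota(w)$ for all $w$. By induction on $\im w$ in steps of $h$, we find $\mu(w)\le\nu(w)$ for $\im w>-\beta$. By symmetry in $x$, it follows that $\cQ_N$ has no polar hyperplane. Being admissible, it is entire.
\end{proof}

\begin{theorem}\label{Thm:xy}
The function $\cQ_N$ extends holomorphically to $\Omega\times\C^N\times\C^N$. The resulting meromorphic function $\Psi_N$ satisfies \eqref{hom}, \eqref{dual} and all $2N$ equations \eqref{ADE}.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{Thm:H} with $z=x$, $z_0=0$ and $w=(\om,b,y)$, where $(\om,b)\in\Omega$ and $\|\im y\|<\re b/N^2$. The condition $\beta>2Nh$ defines an open subset, which contains points with $b=1$ and small $\om>0$. By Proposition~\ref{Prop:wide}, $\cQ_N$ is therefore holomorphic for all these $w$ and all $x\in\C^N$.

Now apply Theorem~\ref{Thm:H} with $z=y$, $z_0=0$ and $w=(\om,b,x)\in\Omega\times\C^N$. By \eqref{dual} and the first step, its hypothesis holds for $\|\im x\|<\re(2a-b)/N^2$. This gives the extension. The identities persist by analytic continuation, and the equations with $\de=-$ follow from the symmetry $a_+\leftrightarrow a_-$.
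\end{proof}

\section{Continuation in the coupling}\label{Sec3}

\subsection{Series solutions}

Let $z=(z_1,\ldots,z_{N-1})$. We think of $z_j$ as $X_{j+1}/X_j$, and put $z_{jk}\equiv z_j\cdots z_{k-1}=X_k/X_j$ for $j<k$. The series of Noumi and Shiraishi is
\be\label{f}
f(z;s|q,t)\equiv\sum_\theta c_\theta\prod_{i<k}z_{ik}^{\theta_{ik}},
\ee
where $\theta=(\theta_{ik})_{1\le i<k\le N}$ has entries in $\N$, and
\be\label{cth}
c_\theta\equiv\prod_{i<k}\Bigg[\prod_{j=i+1}^{k}\frac{(tw_{ijk};q)_{\theta_{ik}}}{(qw_{ijk};q)_{\theta_{ik}}}\prod_{j=i}^{k-1}\frac{(q^{1-\theta_{jk}}w_{ijk}/t;q)_{\theta_{ik}}}{(q^{-\theta_{jk}}w_{ijk};q)_{\theta_{ik}}}\Bigg].
\ee
Here $(w;q)_n\equiv\prod_{m=0}^{n-1}(1-q^mw)$ and $w_{ijk}\equiv q^{\sum_{l>k}(\theta_{il}-\theta_{jl})}s_j/s_i$.

We need two facts from \cite[Theorems~1.1--1.3 and Subsection~2.1]{NS12}. First, with $T_j$ the shift $X_j\mapsto qX_j$, the formal series $f$ satisfies
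\be\label{NS}
\sum_{|I|=r}\ \prod_{\substack{j<k\\ j\in I,\,k\notin I}}\frac{1-z_{jk}/t}{1-z_{jk}}\prod_{\substack{j<k\\ j\notin I,\,k\in I}}\frac{1-tz_{jk}}{1-z_{jk}}\prod_{j\in I}(s_jT_j)\,f=\el_r(s)f.
\ee
Second, for $|q|<1$ the series
\be
\hat f(z;s|q,t)\equiv f(z;s|q,t)\prod_{j<k}(qz_{jk}/t;q)_\infty
\ee
is invariant under $t\mapsto q/t$.

Coefficientwise, \eqref{NS} is an identity of rational functions, so it also holds for $|q|>1$. Two more properties can be read off from \eqref{cth}. The series $f$ is invariant under inversion of $q$, $t$ and all $s_j$. At $z_r=0$ it is the product of the series for $(s_1,\ldots,s_r)$ and for $(s_{r+1},\ldots,s_N)$.

The point of the next lemma is that $s$ need not stay in a compact set. We write $|\theta|\equiv\sum\theta_{ik}$.

\begin{lemma}\label{Lem:f}
Let $\ep>0$, let $(q,t)$ vary over a compact subset of $\{0<|q|<1\}\times\C^*$, and let $s\in(\C^*)^N$ satisfy
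\be\label{sgen}
|1-q^ms_j/s_k|\ge\ep,\qquad m\in\Z,\ j\ne k.
\ee
Then $|c_\theta|\le C^{|\theta|}$. Moreover, $\hat f$ is holomorphic for $\|z\|<1$ and bounded on compact subsets of this polydisc. All bounds are uniform in $(q,t,s)$.
\end{lemma}

\begin{proof}
Put $\langle w\rangle\equiv\max(1,|w|)$. Then $|(w;q)_n|\le C\prod_{m<n}\langle q^mw\rangle$ for all $w$ and $n$. For the denominators in \eqref{cth} the reverse inequality also holds, with another constant. Indeed, only boundedly many of the numbers $q^mw$ have modulus in $[1/2,2]$, and these stay away from $1$. Hence, with $\psi(w)\equiv\langle qw/t\rangle/\langle w\rangle$ and $n=\theta_{ik}$, the bracket in \eqref{cth} is bounded by a constant times
\be\label{trop}
\prod_{j=i+1}^k\prod_{m=0}^{n-1}\frac1{\psi(q^mtw_{ijk})}\cdot\prod_{j=i}^{k-1}\prod_{m=0}^{n-1}\psi(q^{m-\theta_{jk}}w_{ijk}).
\ee
Since $\psi$ lies between $1$ and $|q/t|$, the first assertion follows.

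For the second one we may assume $|q|\le|t|$, by the symmetry $t\mapsto q/t$. It then suffices to show that \eqref{trop} is bounded. Now $\psi$ is a non-increasing function of $|w|$, with values in $[|q/t|,1]$. Choose $m_0\in\N$ with $|q^{m_0}t|\le1$. For $i<j<k$, the two products with index $j$ together are at most
\[
\prod_{m=0}^{n-1}\frac{\psi(q^mw_{ijk})}{\psi(q^{m-m_0}w_{ijk})}\le|t/q|^{m_0},
\]
by telescoping. The product with $j=k$ is at most $|t/q|^n$. The product with $j=i$ equals $\prod_{m=1}^n\psi(q^{-m})$. This is at most $|q/t|^{n-m_0}$, because $\psi(q^{-m})=|q/t|$ for $m>m_0$. So \eqref{trop} is bounded.
\end{proof}

Let $\om$ now be non-real, and let $b\in\C$. Then
\be
\Lambda\equiv ia_+\Z+ia_-\Z
\ee
is a lattice. We call $y$ \emph{nonresonant} if $y_j-y_k\notin\Lambda$ for $j\ne k$. For $\de=+,-$ we put
\be
q_\de\equiv e^{i\alpha a_\de^2},\quad t_\de\equiv e^{i\alpha a_\de b},\quad s_{j,\de}\equiv e^{-\alpha a_\de y_j},\quad z_{j,\de}\equiv e^{-\alpha a_\de(x_j-x_{j+1})},
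\ee
and $f_\de(x,y)\equiv f(z_\de;s_\de|q_\de,t_\de)$. One of $|q_\pm|$ is smaller than $1$ and the other is larger; to the latter we apply Lemma~\ref{Lem:f} after inverting the parameters. A positive lower bound on all $\dist(y_j-y_k,\Lambda)$ yields \eqref{sgen}. With $\rho_j\equiv(N+1)/2-j$, we define
\be
\Theta(x,y)\equiv\exp(i\alpha x\cdot y-\alpha b\rho\cdot x),\qquad\Phi_N\equiv\Theta f_+f_-.
\ee
For nonresonant $y$, the function $\Phi_N$ is holomorphic in all variables when $x$ lies in the convex domain
\be
\cW_R\equiv\{x\in\C^N\mid\re(a_\de(x_j-x_{j+1}))>R,\ \ j<N,\ \de=+,-\}.
\ee
Here $R$ must be large, and it can be chosen locally uniformly in $(\om,b,y)$.

We have $T_{j,\de}\Theta=s_{j,\de}t_\de^{-\rho_j}\Theta$, where $t_\de^{\rho_j}\equiv\exp(i\alpha a_\de b\rho_j)$. It follows that $\Theta^{-1}A_{r,\de}\Theta$ is the operator in \eqref{NS}. Also, $f_{-\de}$ is invariant under all $T_{j,\de}$. Therefore each $\Phi_N(\cdot,\sigma y)$ solves all $2N$ equations \eqref{ADE}.

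\subsection{A $c$-function expansion}

We first show that there are no other solutions. That a single family of Macdonald operators has rank $N!$ is well known, cf.~\cite{MS10}. We need this with holomorphic coefficients, so we include the argument.

\begin{proposition}\label{Prop:uni}
Let $\om$ be non-real, $b\in\C$ and $y$ nonresonant. The functions $\Phi_N(\cdot,\sigma y)$, $\sigma\in S_N$, are linearly independent. Every holomorphic solution $F$ of the $2N$ equations \eqref{ADE} on some $\cW_R$ is a linear combination of them with constant coefficients.
\end{proposition}

\begin{proof}
We increase $R$ whenever necessary. First fix $\de$ and drop it from the notation. Let $\cO$ be the ring of holomorphic germs at $z=0$. The $A_r$ have coefficients in $\cO$. Evaluation of coefficients at $z=0$ respects products of operators, and it sends $A_r$ to $\el_r(t^{\rho_1}T_1,\ldots,t^{\rho_N}T_N)$. The ring $\C[T_1,\ldots,T_N]$ is free over the ring generated by these polynomials, with basis
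\[
T^\nu,\qquad\nu\in\cB\equiv\{\nu\in\N^N\mid\nu_j\le N-j\}.
\]
Hence the operators $T^\nu A_1^{m_1}\cdots A_N^{m_N}$, $\nu\in\cB$, of a given degree in $T$ are related to the monomials of that degree by a square matrix over $\cO$ that is invertible at $z=0$. So every monomial in $T$ is an $\cO$-linear combination of these operators. Consequently there are matrices $M_j$ over $\cO$ such that each solution $F$ of this family of equations satisfies
\be\label{first}
T_j\vec F=M_j\vec F,\qquad\vec F\equiv(T^\nu F)_{\nu\in\cB}.
\ee

Put $\Theta_\sigma\equiv\Theta(\cdot,\sigma y)$, and introduce the $N!\times N!$ matrices
\[
Y_\de\equiv\big(T_\de^\nu(\Theta_\sigma f_\de(\cdot,\sigma y))\big)_{\nu,\sigma},\qquad{\bf F}\equiv\big(T_+^\nu T_-^{\nu'}F\big)_{\nu,\nu'}.
\]
Divide the columns of $Y_\de$ by $\Theta_\sigma$ and let $z_\de\to0$. Up to nonzero row factors, the limit is the matrix $((\sigma s_\de)^\nu)$. This matrix is invertible: the $N!$ points $\sigma s_\de$ are distinct, and on them every polynomial agrees with a combination of the monomials with exponents in $\cB$. So $Y_\pm$ are invertible on $\cW_R$. Since $f_-$ is $T_+$-invariant, this already proves linear independence.

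The shifts $T_{j,-\de}$ commute with $A_{r,\de}$. Hence the columns of ${\bf F}$ satisfy \eqref{first} for $\de=+$, and its rows do so for $\de=-$. Moreover, $T_{j,-\de}$ multiplies column $\sigma$ of $Y_\de$ by the constant $T_{j,-\de}\Theta_\sigma/\Theta_\sigma$. Consider the holomorphic matrix
\be\label{Z}
Z\equiv Y_+^{-1}\,{\bf F}\,(Y_-^{\rm t})^{-1}.
\ee
By the preceding remarks, $Z_{\sigma\tau}\Theta_\tau$ is invariant under all $T_{j,+}$, and $Z_{\sigma\tau}\Theta_\sigma$ is invariant under all $T_{j,-}$.

The domain $\cW_R$ contains a translate of every compact set, in particular a product of $N$ large parallelograms with sides parallel to $ia_\pm$. So these relations extend $Z_{\sigma\tau}$ to an entire function, and we have a Fourier expansion
\[
Z_{\sigma\tau}\Theta_\tau=\sum_{n\in\Z^N}\zeta_n\exp(\alpha a_-n\cdot x).
\]
The second invariance shows that $\zeta_n\ne0$ requires $y_{\sigma(j)}-y_{\tau(j)}\in ia_-n_j+ia_+\Z$ for all $j$. By nonresonance, this forces $\sigma=\tau$ and $n=0$. Thus $Z$ is diagonal, with entries $k_\sigma/\Theta_\sigma$ for constants $k_\sigma$. The $(0,0)$ entry of ${\bf F}=Y_+ZY_-^{\rm t}$ now reads $F=\sum_\sigma k_\sigma\Phi_N(\cdot,\sigma y)$.
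\end{proof}

To find the coefficients for $F=\Psi_N$, we let one position tend to infinity. A similar limit relates the Baxter and raising kernels in \cite{BDKK2}.

\begin{theorem}\label{Thm:exp}
Let $(\om,b)\in\Omega$ with $\om$ non-real. Then the expansion \eqref{exp} holds on $\cW_0\times\{y\text{ nonresonant}\}$, as an identity between meromorphic functions.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:f}, $\Phi_N$ is meromorphic on this domain, so we may work on $\cW_R$ with $R$ large. Let $y$ vary over the connected open set where $y_j-y_k\notin\Lambda\cup(ib+\Lambda)$ for $j\ne k$.

By Theorem~\ref{Thm:xy}, the poles of $\Psi_N(\cdot,y)$ lie on the hyperplanes $x_j-x_k=\pm i(2a-b+p_{mn})$, $j<k$. The numbers $\re(ia_+p_{mn})=-m\,\im\om^2$ and $\re(ia_-p_{mn})=-n\,\im\om^{-2}$ are never both positive or both negative. So none of these hyperplanes meets $\cW_R$ for large $R$. Proposition~\ref{Prop:uni} and the symmetry in $y$ now give
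\be\label{kN}
\Psi_N(x,y)=\sum_\sigma k_N(\sigma y)\Phi_N(x,\sigma y),
\ee
where $k_N$ is holomorphic by \eqref{Z}. Clearly, $k_1=1$.

Write $x=(x',x_N)$ and $y=(y',y_N)$. Take $x$ and $y'$ real, with $d_{N-1}(x')$ large, and let $0<\im y_N<\re b/N^2$. We multiply \eqref{kN} by
\[
\exp\Big(-i\alpha x_Ny_N+\frac{\alpha b}2\sum_{j<N}(x_j-x_N)\Big)
\]
and let $x_N\to-\infty$. On the right, the terms with $\sigma(N)\ne N$ are $O(\exp(\alpha x_N\im y_N))$. Hence the limit is
\[
\sum_{\sigma\in S_{N-1}}k_N(\sigma y',y_N)\Phi_{N-1}(x',\sigma y').
\]

On the left we use \eqref{rec}. The variable $x_N$ now occurs only in the factors $K(b;z_k-x_N)\exp(\alpha b(z_k-x_N)/2)$. By \eqref{Gas}, these are bounded and tend to $1$. What remains is the left-hand side of \eqref{Bax} for $N-1$ variables, with $\zeta=y_N-ib/2$. Since $K(2a-b;w+ib/2)=c(2a-b;w)$, dominated convergence gives the limit
\[
\prod_{j<N}c(2a-b;y_j-y_N)\cdot\Psi_{N-1}(x',y').
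\]
By linear independence, $k_N(y)=k_{N-1}(y')\prod_{j<N}c(2a-b;y_j-y_N)$ for these $y$, and then for all $y$ by analyticity. Hence $k_N(y)=C_N(2a-b;y)$.
\end{proof}

\subsection{Global meromorphy in all variables}

We can now prove the first main result.

\begin{theorem}\label{Thm:main}
Let $N\ge2$. The function $\cQ_N$ extends holomorphically to
\[
\{\re\om>0\}\times\C\times\C^N\times\C^N,
\]
and Theorem~\ref{Thm:exp} extends to all $b\in\C$. The polar divisor of $J_N$, as a function of $(\om,b,x,y)$, consists exactly of the hypersurfaces
\be\label{poles}
x_j-x_k=i(2a-b+p_{mn}),\qquad y_j-y_k=i(b+p_{mn}),\qquad j\ne k,\ \ m,n\in\N,
\ee
with multiplicity one, and the hypersurfaces $b=2a+p_{mn}$, $m,n\in\N$, with multiplicity $N(N-1)/2$. There is no meromorphic continuation to $U\times\C^{2N+1}$ for a domain $U$ strictly larger than $\{\re\om>0\}$.
\end{theorem}

\begin{proof}
Multiply \eqref{exp} by the $E$-factors in \eqref{cQ}. The coefficient of the term $\sigma={\rm id}$ then involves
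\be\label{coef}
C_N(2a-b;y)\prod_{j\ne k}E(y_j-y_k+ia-ib)=\prod_{j<k}\frac{\prod_{\de=+,-}E(y_j-y_k+\de i(a-b))}{G(y_j-y_k+ia)},
\ee
and the other terms are obtained by permuting $y$. For nonresonant $y$, \eqref{coef} is entire in $b$.

Let $\cV$ be a small ball of points $(\om,y)$, on whose closure $\om$ is non-real and $y$ is nonresonant. Let $M>\sup_\cV|a|$. By Lemma~\ref{Lem:f}, there is a real point $x_0$, depending on $M$, such that the right-hand side of our identity is holomorphic for $(\om,y)\in\cV$, $|b|<M$ and $x$ near $x_0$. When $(\om,b)\in\Omega$ it equals $\cQ_N$, which is entire in $x$. By Theorem~\ref{Thm:H}, it is holomorphic for $(\om,y)\in\cV$, $|b|<M$ and all $x\in\C^N$.

As $M$ is arbitrary, $\cQ_N$ is entire in $b$ for $(\om,y)\in\cV$ and $x\in\C^N$. We apply Theorem~\ref{Thm:H} a last time, with $z=b-a$, $z_0=0$ and $w=(\om,x,y)\in\{\re\om>0\}\times\C^{2N}$. This gives the asserted extension, and \eqref{exp} persists by analytic continuation.

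It follows that the polar divisor of $J_N=G(ia-ib)^{N(N-1)/2}\Psi_N$ is at most the one stated. For equality we must show that $\cQ_N$ vanishes identically on none of these hypersurfaces. Fix a non-real $\om$. For every $b$, the function \eqref{coef} is nonzero for generic $y$, so $\cQ_N(b;\cdot,\cdot)\not\equiv0$ by linear independence. This settles $b=2a+p_{mn}$.

Next let $ib\notin\Lambda$. A generic point of $y_2-y_1=i(b+p_{mn})$ is nonresonant, and \eqref{coef} is nonzero there. So again $\cQ_N(b;\cdot,y)\not\equiv0$. Symmetry and duality take care of the remaining hypersurfaces \eqref{poles}.

Finally, a larger domain $U$ contains a point $\om_1\in i\R\setminus\{0\}$. Fix $w$ with $\re w>0$, and let $m,n\to\infty$ with $n/m\to-\om_1^2$. Then the equations $m\om+n/\om=w$ have solutions in $\re\om>0$ that tend to $\om_1$. Thus, for an open set of $(b,x,y)$, the polar hypersurfaces \eqref{poles} accumulate at $\om_1$. This is impossible for a function meromorphic on $U\times\C^{2N+1}$.
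\end{proof}

The product function of \cite{HR18} is $\cG^{-N(N-1)/2}\cQ_N$. The theorem shows that the power of $\cG$ is needed for entireness in $b$, already for $N=2$.

\subsection{Two consequences of the expansion}

Let $P_\lambda(X;q,t)$ be the monic Macdonald polynomial \cite{M95}. For $N=2$, a reduction of the following kind can be found in \cite{DKKSS}.

\begin{corollary}
Let $\om^2\notin\Q$, and let $mb\notin a_+\Z+a_-\Z$ for $m=1,\ldots,N$. Let $\lambda^+,\lambda^-$ be partitions with at most $N$ parts, and put $y^*\equiv-i(b\rho+a_+\lambda^++a_-\lambda^-)$. Then
\be
\frac{\Psi_N(b;x,y)}{C_N(2a-b;y)}\bigg|_{y=y^*}=\prod_{\de=+,-}P_{\lambda^\de}\big(e^{\alpha a_\de x_1},\ldots,e^{\alpha a_\de x_N};q_\de,t_\de\big).
\ee
\end{corollary}

\begin{proof}
By \eqref{coef}, for generic $x$ the quotient on the left is holomorphic in $(\om,b,y)$ near the given point. Suppose first that $\om$ is non-real. Then $y^*$ is nonresonant, and the quotient equals $\sum_\sigma U_\sigma(y)\Phi_N(x,\sigma y)$.

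For $j<k$ the factor $u(y^*_k-y^*_j)$ is finite, and it vanishes for $k=j+1$. So only $\sigma={\rm id}$ contributes. At $y^*$ we have $s_{j,\de}=t_\de^{\rho_j}q_\de^{\lambda_j^\de}$ and $\Theta=\prod_\de X_\de^{\lambda^\de}$, where $X_{j,\de}\equiv e^{\alpha a_\de x_j}$.

Now $X^{-\lambda}P_\lambda$ is a polynomial in $z$ with constant term $1$ that solves \eqref{NS} for this $s$. Such a solution is unique. Indeed, if $X^\nu$ is a lowest order term of the difference of two solutions, then $q^\nu s$ is a permutation of $s$, and this forces $\nu=0$. Hence $X_\de^{\lambda^\de}f_\de=P_{\lambda^\de}$. The case of real $\om$ follows by continuity, because the denominators in \eqref{cth} do not vanish under our hypotheses.
\end{proof}

For positive periods the series \eqref{f} have small divisors, and for rational $\om^2$ their coefficients are in general undefined. The condition in the next corollary excludes only the rationals and certain Liouville numbers.

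\begin{corollary}
Let $\om>0$ satisfy $\dist(n\om^2,\Z)\ge c_0^n$ for some $c_0>0$ and all $n\ge1$. Let $b\in S_a$, and let $y\in\R^N$ have distinct entries. Then the series $f_\pm$ converge and \eqref{exp} holds for all real $x$ with $d_N(x)$ sufficiently large.
\end{corollary}

\begin{proof}
The hypothesis also holds for $\om^{-2}$, with another $c_0$. Euler's identity
\[
\sum_{n\ge0}\frac{w^n}{(q;q)_n}=\exp\sum_{n\ge1}\frac{w^n}{n(1-q^n)}
\]
then shows that $|(q_\de;q_\de)_n|\ge c^n$ for some $c>0$.

We approach $\om$ along $\om e^{i\vartheta}$, $\vartheta\downarrow0$. For $j\ne k$, the numbers $\log|q_\de^ms_{j,\de}/s_{k,\de}|$, $m\in\Z$, form arithmetic progressions with step comparable to $\vartheta$. Moving $y$ by at most $\vartheta$ within $\R^N$, we can arrange that they all have modulus at least $c\vartheta$. By dominated convergence, it suffices to prove $|c_\theta|\le C^{|\theta|}$ uniformly in $\vartheta$. As in the proof of Lemma~\ref{Lem:f}, this follows once we bound $\prod|1-w|/\langle w\rangle$ from below by $C^{-|\theta|}$, where $1-w$ runs over the factors of a denominator in \eqref{cth}.

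For $j=i$ we have $w=q_\de^{-m}$, $1\le m\le\theta_{ik}$. Since the approach is nontangential, each quotient is at least a fixed multiple of its value at $\vartheta=0$. This gives the bound.

For $j\ne i$ we have $w=q_\de^ms_{j,\de}/s_{i,\de}$ with distinct $m$, $|m|\le|\theta|$. If $|\theta|\le c'/\vartheta$ with $c'$ small, then $|w|$ stays away from $1$, and each quotient is bounded below. Otherwise the product is at least
\[
\prod_{m\ge1}(1-e^{-c\vartheta m})^2\ge e^{-C/\vartheta}\ge e^{-C|\theta|/c'}.\qedhere
\]
\end{proof}

\section{Asymptotics}\label{Sec4}

We now fix a positive value $\om_0$ of $\om$, with no arithmetic condition. By symmetry we may take $\om_0\le1$, so that $a_s=\om_0$. We also fix a compact set $B\subset S_a$ that is invariant under $b\mapsto2a-b$. All constants are independent of $b\in B$. In the propositions and theorems of this section, $\om=\om_0$ is understood.

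The expansion \eqref{exp} describes large gaps in $x$, so we work in that regime and return to \eqref{sharp} by duality. Accordingly, we put
\be
\rE_N^0(x,y)\equiv\rE_N^{\rm as}(y,x)=\sum_\sigma U_\sigma(y)e^{i\alpha x\cdot\sigma y}.
\ee
We call $x\in\R^N$ \emph{ordered} if $d_N(x)\ge0$. For real $x,y$ we write
\be
L\equiv\max_{j<N}\max\big(|x_j-x_{j+1}|,|y_j-y_{j+1}|\big).
\ee
Under real translations of $x$ or $y$ along ${\bf1}$, the functions compared below all acquire the same phase. So we may assume $\Sigma x=\Sigma y=0$, and then $\|x\|,\|y\|\le NL$.

For $\om$ near $\om_0$ and $z$ in a thin strip around $\R$, the functions $u(z)^{\pm1}$ are holomorphic and bounded, while $1/c(z)$ is holomorphic and exponentially bounded. In particular, permuting $x$ or $y$ changes $\rE_N$ by a factor that is bounded, with bounded inverse.

\subsection{From non-real to positive periods}

The bounds supplied by \eqref{exp} blow up as $\om$ becomes real, and near the resonances. However, these exceptional sets are small, and $\log|F|$ is subharmonic for holomorphic $F$. We use this to transfer exponential decay rates to $\om_0$.

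Given $b\in B$ and real $x,y$, let $\Delta_\varrho$ be the polydisc of radius $\varrho$ centered at $(\om_0,x,y)$. Here $\varrho\le\varrho_0$, with $\varrho_0$ small and fixed. Call a point $(\om,\hat x,\hat y)\in\Delta_\varrho$ \emph{$\kappa$-good} if $|\im\om|\ge\kappa$ and, for all $j\ne k$,
\be\label{good}
\dist(\hat y_j-\hat y_k,\Lambda)\ge\kappa,\qquad\dist(\hat x_j-\hat x_k+ib,\Lambda)\ge\kappa,
\ee
and the two numbers $\re(a_\pm(\hat x_j-\hat x_k))$ have the same sign and modulus at least $\kappa$.

\begin{lemma}\label{Lem:tr}
Let $(b,x,y)$ vary over a subset of $B\times\R^{2N}$. To each such point associate a number $\ell\in[0,CL]$ and a holomorphic function $F$ on $\Delta_{\varrho_0}$ with $|F|\le Ce^{CL}$. Suppose that for all $\varrho\le\varrho_0$ and $\kappa>0$,
\be\label{trhyp}
|F|\le C(\varrho,\kappa)\exp(-\ell+C\varrho L)
\ee
at the $\kappa$-good points of $\Delta_\varrho$, where the constant $C$ in the exponent is independent of $\varrho$ and $\kappa$. Then for every $\ep>0$,
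\be
|F(\om_0,x,y)|\le C_\ep\exp(-\ell+\ep L).
\ee
\end{lemma}

\begin{proof}
We estimate the proportion of $\Delta_\varrho$ that is not $\kappa$-good, for $\kappa\le\varrho^2$. The points with $|\im\om|<\varrho^2$ form a proportion $O(\varrho)$. For the other $\om$, a unit disc contains at most $n(\varrho)<\infty$ points of $\Lambda$. So \eqref{good} excludes a proportion $O(n(\varrho)\kappa^2/\varrho^2)$.

For $w=\hat x_j-\hat x_k$ we have $\re(a_\pm w)=\re a_\pm\,\re w+O(\varrho^2)$. So the last condition can fail only if $\re w=O(\varrho^2)$, which excludes a proportion $O(\varrho)$. For a suitable $\kappa=\kappa(\varrho)$, the total proportion is therefore $O(\varrho)$, uniformly in $(b,x,y)$.

Now $\log|F(\om_0,x,y)|$ is at most the mean of $\log|F|$ over $\Delta_\varrho$. We use \eqref{trhyp} at the good points and $|F|\le Ce^{CL}$ at the others. This bounds the mean by $C'(\varrho)-\ell+C''\varrho L$, with $C''$ independent of $\varrho$. It remains to take $\varrho\le\ep/C''$.
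\end{proof}

By Lemma~\ref{Lem:first}, $\rE_N$ is holomorphic and $O(e^{CL})$ on $\Delta_{\varrho_0}$. The same holds for $\rE_N^0$. To verify \eqref{trhyp}, we combine \eqref{exp} with the product formula \eqref{cprod}. For $x\in\cW_0$ this gives
\be\label{Eexp}
\rE_N(x,y)=\sum_\sigma U_\sigma(y)e^{i\alpha x\cdot\sigma y}g_+(x,\sigma y)g_-(x,\sigma y),
\ee
where, dropping $\de$ on the right,
\be
g_\de=\begin{cases}\displaystyle\hat f(z;s|q,t)\prod_{j<k}\frac{(z_{jk};q)_\infty}{(tz_{jk};q)_\infty(qz_{jk}/t;q)_\infty},&|q|<1,\\[3ex]
\displaystyle\hat f(z;s^{-1}|q^{-1},t^{-1})\prod_{j<k}\frac1{(z_{jk}/q;q^{-1})_\infty},&|q|>1.\end{cases}
\ee

Consider a $\kappa$-good point with $\hat x\in\cW_0$, so that $\|z_\de\|\le e^{-\alpha\kappa}$. By Lemma~\ref{Lem:f}, the numerator and denominator of $g_\de$ are bounded holomorphic functions on $\|z\|\le e^{-\alpha\kappa/2}$. By \eqref{good}, each factor of the denominator is bounded below at the point in question. So $g_\de$ is bounded, and Taylor's formula yields
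\be\label{g1}
g_\de=g_\de|_{z_{r,\de}=0}+O(|z_{r,\de}|),
\ee
\be\label{g2}
g_\de(\hat x,\hat y)=1+\sum_{j<N}h_\de(\hat x_j-\hat x_{j+1},\hat y_j-\hat y_{j+1})+O(\|z_\de\|^2).
\ee
The constants depend on $\kappa$, but not on $(b,x,y)$. By \eqref{cth}, the coefficient of $z_j$ in $g_\de$ is
\[
\frac{1-t}{1-q}\Big(\frac qt\cdot\frac{1-ts_{j+1}/s_j}{1-qs_{j+1}/s_j}-1\Big).
\]
This gives
\be\label{h}
h_\de(p,w)=\frac{\Gamma_\de\,e^{-\alpha a_\de p}}{q_\de e^{\alpha a_\de w}-1},\qquad\Gamma_\de\equiv\frac{(1-t_\de)(1-q_\de/t_\de)}{1-q_\de}.
\ee
Finally, on $\Delta_\varrho$ we have
\be\label{pw}
|U_\sigma(\hat y)e^{i\alpha\hat x\cdot\sigma\hat y}|\le Ce^{C\varrho L}.
\ee

\subsection{Clustering and a uniform bound}

For $1\le r<N$ write $x=(x',x'')$ with $x'=(x_1,\ldots,x_r)$. For $|I|=r$, let $y_I$ be the vector of the $y_j$, $j\in I$, in their original order. Let $U_I\equiv U_\sigma$ for the permutation with $\sigma y=(y_I,y_{I^c})$, and put
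\be
\rE_{N,r}(x,y)\equiv\sum_{|I|=r}U_I(y)\,\rE_r(x',y_I)\,\rE_{N-r}(x'',y_{I^c}).
\ee

\begin{proposition}\label{Prop:cl}
Let $\ep>0$. For real $x,y$ with $x$ ordered and $x_r-x_{r+1}\ge1$, we have
\be
|(\rE_N-\rE_{N,r})(x,y)|\le C_\ep\exp\big(-\alpha a_s(x_r-x_{r+1})+\ep L\big).
\ee
\end{proposition}

\begin{proof}
We apply Lemma~\ref{Lem:tr} to $F=\rE_N-\rE_{N,r}$, with $\ell=\alpha a_s(x_r-x_{r+1})$. Holomorphy and the bound $Ce^{CL}$ follow from Lemma~\ref{Lem:first}.

At a $\kappa$-good point, some permutation moves $\hat x$ into $\cW_0$. It belongs to $S_r\times S_{N-r}$, because $x_r-x_{r+1}\ge1$. Such a permutation multiplies $\rE_N$ and $\rE_{N,r}$ by the same product of $u$-functions. So we may assume $\hat x\in\cW_0$.

Expand $\rE_r$ and $\rE_{N-r}$ by \eqref{Eexp}. Since $g_\de$ factorizes at $z_{r,\de}=0$, we see that $\rE_{N,r}$ is the right-hand side of \eqref{Eexp} with $z_{r,\pm}$ set to zero. Moreover, $|z_{r,\pm}|\le C\exp(-\ell+C\varrho L)$. Hence \eqref{trhyp} follows from \eqref{g1} and \eqref{pw}.
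\end{proof}

The loss $e^{\ep L}$ is harmless if we always split at the largest gap, and duality lets us do so whether that gap occurs in $x$ or in $y$.

\begin{theorem}\label{Thm:bound}
For all $N$ and all positive periods, $\rE_N(b;x,y)$ is bounded on $\R^N\times\R^N$, uniformly for $b$ in compact subsets of $S_a$.
\end{theorem}

\begin{proof}
We use induction on $N$; the case $N=1$ is trivial. We may assume that $x$ and $y$ are ordered. For $L\le1$ the bound follows by continuity. Let $L\ge1$. By \eqref{dual} we may assume $L=x_r-x_{r+1}$ for some $r$. Proposition~\ref{Prop:cl} with $\ep=\alpha a_s/2$ then gives
\be\label{split}
\rE_N=\rE_{N,r}+O(e^{-\alpha a_sL/2}),
\ee
and $\rE_{N,r}$ is bounded by the induction hypothesis.
\end{proof}

\subsection{The optimal remainder estimate}

To reach the rate \eqref{lam}, we isolate the first correction to $\rE_N^0$. Put $h\equiv h_+$ if $\om_0<1$, and $h\equiv h_++h_-$ if $\om_0=1$. Define
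\be
\rE_N^1(x,y)\equiv\sum_{j<N}\sum_\sigma U_\sigma(y)e^{i\alpha x\cdot\sigma y}h(x_j-x_{j+1},y_{\sigma(j)}-y_{\sigma(j+1)}).
\ee
Pairing the permutations that differ by a swap of $\sigma(j)$ and $\sigma(j+1)$, we get
\be\label{E1}
\rE_N^1(x,y)=\sum_{j<N}\ \sum_{\sigma(j)<\sigma(j+1)}U_\sigma(y)e^{i\alpha x\cdot\sigma y}H(x_j-x_{j+1},y_{\sigma(j)}-y_{\sigma(j+1)}),
\ee
where
\be
H(p,w)\equiv h(p,w)-u(-w)e^{-i\alpha pw}h(p,-w).
\ee

\begin{lemma}\label{Lem:H}
For $\om$ near $\om_0$ and $p,w$ in a thin strip around $\R$, the function $H$ is holomorphic and bounded by $Ce^{C(|p|+|w|)}$. For $\om=\om_0$, $p\ge1$ and $w\in\R$, we have $|H(p,w)|\le C\lambda(p)$.
\end{lemma}

\begin{proof}
If $\om_0<1$, then $q_+$ is near a point of the unit circle other than $1$. So the denominators in $h_+$ stay away from zero, and all assertions are clear.

Let $\om_0=1$. Then $H$ has at most simple poles, along $\om=1$ and along $w=\pm w_0$, where $w_0\equiv ia_--ia_+$. The residues of $h_+$ and $h_-$ at $\om=1$ cancel, since $1-q_\pm\sim\mp2i\alpha(\om-1)$. The residue of $H$ at $w=w_0$ is
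\be\label{res}
\alpha^{-1}e^{-\alpha a_+p}\big(\Gamma_+/a_++u(-w_0)\Gamma_-/a_-\big).
\ee
By \eqref{cADE},
\[
\frac{c(z+ia_\de-ia_{-\de})}{c(z)}=\frac{\sinh(\pi z/a_\de)}{\sinh(\pi(z-ib)/a_\de)}\cdot\frac{\sinh(\pi(z+ia_\de-ib)/a_{-\de})}{\sinh(\pi(z+ia_\de)/a_{-\de})}.
\]
We also have
\[
\Gamma_\de=-2i\,\frac{\sin(\pi b/a_{-\de})\sin(\pi(a_\de-b)/a_{-\de})}{\sin(\pi a_\de/a_{-\de})}.
\]
Divide the case $\de=+$ of the first formula by the case $\de=-$, and let $z\to0$. For generic parameters this gives $u(-w_0)=-a_-\Gamma_+/(a_+\Gamma_-)$, so \eqref{res} vanishes. The residue at $-w_0$ vanishes by the symmetry $a_+\leftrightarrow a_-$. Hence $H$ is holomorphic.

For small $\varrho$, let $|\om-1|=\varrho$, $|w|\ge4\varrho$ and $|\im w|\le4\varrho$. Then $|w_0|\le3\varrho$, and \eqref{h} gives
\[
|H(p,w)|\le C\varrho^{-2}\big(1+|e^{-i\alpha pw}|\big)\max_\de|e^{-\alpha a_\de p}|.
\]
We apply the maximum principle in the discs $|\om-1|\le\varrho$ and $|w|\le4\varrho$. A fixed $\varrho$ yields the exponential bound. Taking $\varrho$ to be a small multiple of $1/p$ yields $|H|\le Cp^2e^{-\alpha p}$ at $\om=1$.
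\end{proof}

\begin{proposition}\label{Prop:two}
There is a number $\mu>\alpha a_s$ such that, for every $\ep>0$ and all real $x,y$ with $d_N(x)\ge1$,
\be
|(\rE_N-\rE_N^0-\rE_N^1)(x,y)|\le C_\ep\exp(-\mu d_N(x)+\ep L).
\ee
\end{proposition}

\begin{proof}
Take $\mu=\alpha\min(2\om_0,1/\om_0)$ if $\om_0<1$, and $\mu=2\alpha$ if $\om_0=1$. We apply Lemma~\ref{Lem:tr} to $F=\rE_N-\rE_N^0-\rE_N^1$, with $\ell=\mu d_N(x)$. Holomorphy and the bound $Ce^{CL}$ follow from Lemmas~\ref{Lem:first} and~\ref{Lem:H}. As $d_N(x)\ge1$, we have $\hat x\in\cW_0$ throughout $\Delta_{\varrho_0}$. So \eqref{trhyp} follows from \eqref{Eexp}, \eqref{g2} and \eqref{pw}.
\end{proof}

This brings us to the last main result.

\begin{theorem}\label{Thm:as}
Let $N\ge2$, let the periods be positive, and let $\lambda$ be given by \eqref{lam}. Then
\be\label{final}
|(\rE_N-\rE_N^{\rm as})(b;x,y)|\le C\lambda(d_N(y)),\qquad x,y\in\R^N,\quad d_N(y)\ge0,
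\ee
with $C$ uniform for $b$ in compact subsets of $S_a$. For each $b\in S_a\setminus\{a_+,a_-\}$, the estimate fails if $\lambda(d)$ is replaced by a function that is $o(\lambda(d))$ as $d\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{dual}, the bound \eqref{final} is equivalent to
\be\label{goal}
|(\rE_N-\rE_N^0)(x,y)|\le C\lambda(d),\qquad d\equiv d_N(x)\ge0.
\ee
We prove this by induction on $N$, starting from $\rE_1=\rE_1^0$. We may assume that $y$ is ordered, since permuting $y$ multiplies $\rE_N$ and $\rE_N^0$ by the same factor. By Theorem~\ref{Thm:bound}, we may also assume $d\ge1$. Note that $\lambda(d')\le C\lambda(d)$ for $d'\ge d$. There are three cases.

First let $L\le2d$. Then \eqref{goal} follows from Proposition~\ref{Prop:two} with $2\ep=\mu-\alpha a_s$, together with \eqref{E1} and Lemma~\ref{Lem:H}.

Next let $L\ge2d$ and $L=x_r-x_{r+1}$. The error in \eqref{split} is then $O(\lambda(d))$. By the induction hypothesis we may replace $\rE_r$ and $\rE_{N-r}$ in $\rE_{N,r}$ by $\rE_r^0$ and $\rE_{N-r}^0$, at the cost of another error $O(\lambda(d))$. The resulting sum is exactly $\rE_N^0$.

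Finally let $L\ge2d$ and $L=y_r-y_{r+1}$. The dual form of \eqref{split} gives
\[
\rE_N(x,y)=\sum_{|I|=r}U_I(x)\,\rE_r(x_I,y')\,\rE_{N-r}(x_{I^c},y'')+O(\lambda(d)).
\]
Let $n(I)$ be the number of pairs $j<k$ with $j\notin I$ and $k\in I$. By \eqref{uas}, $U_I(x)=\phi^{-2n(I)}+O(\lambda(d))$. All gaps of $x_I$ and $x_{I^c}$ are at least $d$. So the induction hypothesis shows that, up to $O(\lambda(d))$, the function $\rE_N(x,y)$ equals
\be\label{common}
\sum_{|I|=r}\phi^{-2n(I)}\,\rE_r^0(x_I,y')\,\rE_{N-r}^0(x_{I^c},y'').
\ee
Now group the terms of $\rE_N^0$ according to $I=\{j\mid\sigma(j)\le r\}$. Exactly $n(I)$ factors of $U_\sigma(y)$ couple $y'$ to $y''$, and each of them is $\phi^{-2}+O(\lambda(L))$. Hence $\rE_N^0$ also equals \eqref{common} up to $O(\lambda(d))$. This proves \eqref{goal}.

We turn to optimality, again in the dual form; the set $\{a_+,a_-\}$ is invariant under $b\mapsto2a-b$. Take $x=d\rho$, so that all gaps of $x$ equal $d$, and keep $y$ bounded. By Proposition~\ref{Prop:two}, $\rE_N-\rE_N^0=\rE_N^1+o(\lambda(d))$ as $d\to\infty$.

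Let $\om_0<1$. For $b\in S_a\setminus\{a_+,a_-\}$ we have $\Gamma_+\ne0$. For a fixed generic $y$, the function $\rE_N^1/\lambda(d)$ is then a combination of the exponentials $\exp(i\alpha d\rho\cdot\sigma y)$, with distinct frequencies and nonzero constant coefficients. So it does not tend to zero.

Let $\om_0=1$. Letting $\om\to1$ in \eqref{h}, we find for $p\ge1$ and $0<|w|\le1$ that
\[
e^{\alpha p}h(p,w)=\frac{4\sin^2(\pi b)}{\alpha}\Big(\frac2{\alpha w^2}-\frac{ip}w\Big)+O(p+|w|^{-1}).
\]
Likewise, $e^{\alpha p}h(p,w)=O(p)$ on compact sets of real $w\ne0$. Since $u(0)=1$ and $e^{-i\alpha}=1$, it follows that
\[
\lim_{p\to\infty}H(p,1/p)/\lambda(p)=-8i\sin^2(\pi b)/\alpha.
\]
This is nonzero for $b\in S_a\setminus\{1\}$. Choose a real $y^*$ with $y_1^*=y_2^*$ that is otherwise generic, and put $y=y^*+(1/d,0,\ldots,0)$. In \eqref{E1}, all terms are $o(\lambda(d))$ except those with $(\sigma(j),\sigma(j+1))=(1,2)$. Up to $o(1)$, the function $\rE_N^1/\lambda(d)$ is therefore a combination of the corresponding exponentials $\exp(i\alpha d\rho\cdot\sigma y^*)$. The frequencies are distinct and the coefficients are nonzero constants, so again it does not tend to zero.
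\end{proof}

\appendix

\section{The hyperbolic gamma function for complex periods}\label{AppA}

This appendix lists the standard properties of $G$ used above, in the normalization \eqref{om}; see \cite{R97} and \cite[Appendix~A]{R99}.

The function $E(z)$ is a Gaussian multiple of the reciprocal of Barnes' double gamma function. It is holomorphic in $(\om,z)\in\{\re\om>0\}\times\C$ and symmetric in $a_\pm$. Its zeros are the points $ia+ip_{mn}$, with one zero for each $(m,n)\in\N^2$. The quotient $G(z)=E(z)/E(-z)$ satisfies
\[
G(z+ia_\de/2)=2\cosh(\pi z/a_{-\de})\,G(z-ia_\de/2).
\]
Consequently,
\be\label{cADE}
\frac{c(b;z)}{c(b;z-ia_\de)}=\frac{\sinh(\pi(z-ib)/a_{-\de})}{\sinh(\pi z/a_{-\de})}.
\ee

With $\chi\equiv\pi(a_+^2+a_-^2)/24$ and $|\im z|<\re a$, we have
\be\label{Gint}
\log G(z)=-i\Big(\chi+\frac{\alpha z^2}4\Big)+\frac14\int_{\R+i0}\frac{e^{2ivz}\,dv}{v\sinh(a_+v)\sinh(a_-v)}.
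\ee
Shift the contour upwards, and use the difference equations and $G(-z)=1/G(z)$. This gives
\be\label{Gas}
G(z)=\exp\big(\mp i(\chi+\alpha z^2/4)\big)\big(1+O(e^{-\ep|\re z|})\big),\qquad\re z\to\pm\infty,
\ee
for some $\ep>0$, locally uniformly in $(\om,\im z)$.

For positive periods, the first pole met by the contour is $v=i\pi a_s$. It is simple if $a_+\ne a_-$ and double otherwise. So the error in \eqref{Gas} is then $O(\lambda(|\re z|))$, and
\be\label{uas}
|u(\pm z)+\phi(b)^{\pm2}|\le C\lambda(z),\qquad z\ge0,
\ee
uniformly for $b$ in compact subsets of $S_a$.

For non-real $\om$, summing all residues in \eqref{Gint} gives the familiar product formula for $G$. With the convention $(w;q)_\infty\equiv1/(w/q;q^{-1})_\infty$ for $|q|>1$, it yields
\be\label{cprod}
c(b;z)=\phi(b)e^{-\alpha bz/2}\prod_{\de=+,-}\frac{(t_\de e^{-\alpha a_\de z};q_\de)_\infty}{(e^{-\alpha a_\de z};q_\de)_\infty}.
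\ee

\end{document}
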